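\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}^2}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Efficient trisections of 4-manifolds via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus $p$ Lefschetz fibration over $S^2$ with $n$ singular fibers is known to yield a trisection of genus $2p+n+2$. We lower this genus by up to $6p$, by letting vanishing cycles cancel $1$-handles in all three sectors. No section is needed, and the diagram is explicit. The genus drops for every nontrivial relatively minimal Lefschetz fibration, and it becomes minimal when the monodromy contains three successive chains of length $2p$. We also show that knot surgery on the elliptic surface $E(n)$ along any twist knot gives a manifold of trisection genus $12n-2$. In particular, the Dolgachev surface and infinitely many other exotic copies of $\cp\#9\cpb$ have trisection genus $10$. Finally, we determine the trisection genus of every closed oriented $4$-manifold after sufficiently many blow-ups.
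\end{abstract}

\maketitle

\section{Introduction}

A $(g;k_1,k_2,k_3)$-trisection of a closed $4$-manifold $X$ cuts it into three sectors $X_i\cong\natural^{k_i}S^1\times B^3$ which meet in pairs along handlebodies and all together along a surface of genus $g$. If every $k_i$ equals $k$, one speaks of a $(g,k)$-trisection. Gay and Kirby \cite{gk} showed that trisections always exist, and the least possible $g$ is the \emph{trisection genus} $g(X)$. Since $\chi(X)=2+g-k_1-k_2-k_3$ and each sector carries the fundamental group, we have the bound
\begin{equation}\label{eq:ct}
g(X)\geq \chi(X)-2+3\rk\pi_1(X)
\end{equation}
of Chu and Tillmann \cite{ct}, where $\rk$ is the least number of generators. Extending the terminology of \cite{lm}, we call a trisection \emph{efficient} if its genus equals the right-hand side.

Suppose that $X$ admits a genus $p$ Lefschetz fibration over $S^2$ with $n$ singular fibers. Assuming a section of square $-1$, Castro and Ozbagci \cite[Theorem 3.7]{co} derived from the vanishing cycles a $(2p+n+2,2p)$-trisection diagram of $X$, and a $(2p+n+1,2p)$-trisection diagram of its blow-down. Baykur and Saeki \cite{bs} obtained a $(2p+n+2,2p)$-trisection without using a section, and Hayano \cite{ha} gave an algorithm for the diagrams of their trisections. Isoshima and Yabuguchi \cite{iy} adapted the method of \cite{co} to other sections, at the cost of extra genus and connected summands. For a Lefschetz pencil with $b$ base points, Gay \cite{gay} found a $(2p+2b+n-1,2p+b-1)$-trisection.

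On the other hand, the lower bound \eqref{eq:ct} for $X$ is $n+2-4p+3\rk\pi_1(X)$. This leaves a gap of $6p$ in the simply connected case. Our main result narrows the gap and often closes it. It is stated in terms of \emph{primitive} collections of curves (Definition~\ref{def:prim}). A single nonseparating curve is primitive, and so is a chain of $2p$ curves.

{\bf Theorem~\ref{thm:main}.} {\em Let $X$ admit a genus $p$, possibly achiral, Lefschetz fibration over $S^2$ with $n$ singular fibers. Suppose that its vanishing cycles contain three successive primitive blocks, of sizes $r_1,r_2,r_3\geq0$, and let $r=r_1+r_2+r_3$. Then $X$ has a
$$(2p+n+2-r;\ 2p-r_1,\ 2p-r_2,\ 2p-r_3)\text{-trisection}$$
with an explicit diagram. If there are $b\geq1$ disjoint sections of square $-1$ and the blocks are taken in the fiber of their complement, then the blow-down $\widetilde X$ has a trisection with $g=2p+2b+n-1-r$ and $k_i=2p+b-1-r_i$, again with an explicit diagram.}

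Empty blocks give back the parameters of \cite{co}, \cite{bs} and \cite{gay}. But every nontrivial relatively minimal Lefschetz fibration has three nonempty blocks, so its $(2p+n+2,2p)$-trisections \emph{never} have minimal genus (Corollary~\ref{cor:always}). Three chains of length $2p$ give an efficient trisection. For instance, the $(46,4)$- and $(45,4)$-trisections found in \cite{co} for the Horikawa surface $H'(1)$ and its minimal model are replaced by $(34,0)$- and $(33,0)$-trisections.

The Horikawa surface was used in \cite{co} to trisect a pair of homeomorphic but nondiffeomorphic manifolds. Infinite exotic families with a common trisection type appear in \cite{bs}, and exotic pairs with efficient trisections in \cite{lm}. Using vanishing cycles three times over, as above, we get infinite families with efficient trisections.

{\bf Theorem~\ref{thm:knot}.} {\em For every twist knot $K$ and every $n\geq1$, the knot surgery manifold $E(n)_K$ has a $(12n-2,0)$-trisection. In particular, the Dolgachev surface $E(1)_{2,3}$ and infinitely many other exotic copies of $\cp\#9\cpb$ have trisection genus $10$, and infinitely many exotic $K3$ surfaces have trisection genus $22$.}

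A $(g,0)$-trisection yields a handle decomposition without $1$- and $3$-handles whose attaching link has the least possible tunnel number. Decompositions without $1$- and $3$-handles were found by Akbulut for $E(1)_{2,3}$ \cite{a1} and for an infinite family of exotic copies of $E(1)$ \cite{a2}; see \cite{my, ly} for further knot surgery manifolds. We are not aware of an earlier closed exotic $4$-manifold shown to have trisection genus as small as $10$.

Finally, we show that blowing up always closes the gap.

{\bf Theorem~\ref{thm:stable}.} {\em For every closed $4$-manifold $X$ and all sufficiently large $m$,
$$g(X\#m\cpb)=\chi(X)+m-2+3\rk\pi_1(X).$$}

This gives the exact trisection genus for the Lefschetz fibrations that come from Donaldson's pencils of high degree (Corollary~\ref{cor:don}). It also shows that two conjectures of Lambert-Cole and Meier \cite{lm} hold after enough blow-ups: that simply connected complex surfaces have efficient trisections, and that trisection genus is additive. Aranda \cite{ar} had shown that every finitely presented group is the fundamental group of \emph{some} manifold attaining \eqref{eq:ct}.

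Several ingredients come from earlier work. Cutting the base into three pieces goes back to Gay \cite{gay}, and the use of three local sections in Lemma~\ref{lem:closed} follows the treatment of surface bundles by Williams \cite{wi}. That a Lefschetz singularity can be traded for one unit of genus is known from \cite{gay, cgp, bs}; Proposition~\ref{prop:move} is a version of this with a closed formula. Vanishing cycles are used to cancel $1$- and $3$-handles by Baykur \cite{ba}, and to build the sectors of multisections by Islambouli and Starkston \cite{is}.

{\bf Conventions:} Manifolds are smooth, compact and oriented, and $4$-manifolds are connected. We write $\Si_{p,b}$ for the surface of genus $p$ with $b$ boundary components, and $D(c)$ for the right-handed Dehn twist along $c$. Diffeomorphisms are composed from right to left. Each singular fiber has one critical point. When we remove a submanifold of codimension zero, we take the closure of what is left.

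\section{Moving $2$-handles between sectors}

We need decompositions whose sectors are not yet $1$-handlebodies.

\begin{definition}
A genus $g$ \emph{splitting} of a closed $4$-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ into submanifolds with corners and with disjoint interiors, such that
$$H_\alpha=X_3\cap X_1,\qquad H_\beta=X_1\cap X_2,\qquad H_\gamma=X_2\cap X_3$$
are genus $g$ handlebodies with common boundary $\Si=X_1\cap X_2\cap X_3$. A \emph{diagram} $(\Si,\alpha,\beta,\gamma)$ consists of cut systems for these handlebodies. The splitting is a $(g;k_1,k_2,k_3)$-\emph{trisection} if $X_i\cong\natural^{k_i}S^1\times B^3$ for each $i$.
\end{definition}

Orient $\Si$, and fix a collar $\Si\times[0,1]$ of $\Si=\Si\times\{0\}$ in $H_\alpha$. Let $d$ be a simple closed curve in a level of the collar. Surgery on $d$, with a framing that differs by $\pm1$ from the surface framing, amounts to cutting along that level and regluing by a Dehn twist. For $\e=\pm1$, the \emph{$\e$-twisting framing} is the one for which the new handlebody has cut system $D(d)^\e(\alpha)$ by this regluing. More generally, surgery on curves $d_j\times\{t_j\}$, where $t_1>\dots>t_m$, with their $\e_j$-twisting framings gives the handlebody with cut system $D(d_m)^{\e_m}\cdots D(d_1)^{\e_1}(\alpha)$.

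\begin{definition}\label{def:prime}
Let $d_1,\dots,d_m\subset\Si$ be curves in general position, with signs $\e_j$. Next to each $d_j$, and away from all the other curves, take the connected sum of $\Si$ with a torus carrying two curves $\mu_j,\lambda_j$ which meet once. Call the resulting surface $\Si'$. Let $d_j'$ be the band sum of $d_j$ and $\mu_j$ along a short arc missing all the other curves. We write $\mu=\{\mu_j\}$, $\lambda=\{\lambda_j\}$ and
$$T'=D(d'_m)^{\e_m}\cdots D(d'_1)^{\e_1}.$$
\end{definition}

\begin{proposition}\label{prop:move}
Let $(\Si,\alpha,\beta,\gamma)$ be a diagram of a genus $g$ splitting of $X$ in which $X_i\cong\natural^{k_i}S^1\times B^3$ for $i=2,3$. Suppose that the curves $d_j\times\{t_j\}\subset H_\alpha$, where $t_1>\dots>t_m$, bound disjoint properly embedded disks in $X_1$ which induce the $\e_j$-twisting framings, and that the exterior of these disks in $X_1$ is $\natural^{k_1}S^1\times B^3$. Then $X$ has a $(g+m;k_1,k_2,k_3)$-trisection with diagram
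$$\big(\Si',\ T'(\alpha\cup\lambda),\ \beta\cup\mu,\ \gamma\cup\lambda\big).$$
\end{proposition}

\begin{proof}
Take the connected sum with $m$ genus one trisections of $S^4$, to get a splitting with diagram $(\Si',\alpha\cup\lambda,\beta\cup\mu,\gamma\cup\lambda)$. The first two sectors are unchanged up to diffeomorphism. The third gains $m$ $1$-handles. The belt sphere $S_j$ of the $j$th one is the union of the disks bounded by $\lambda_j$ in $H_\alpha$ and in $H_\gamma$.

The curve $\mu_j\times\{t_j\}$ bounds a disk in $\del X_1$, namely $\mu_j\times[0,t_j]$ together with a meridian disk of $H_\beta$. These disks are disjoint from each other and from the link $\bigcup d_j\times\{t_j\}$, and they induce the surface framings. Hence this link is isotopic in $\del X_1$ to $L'=\bigcup d'_j\times\{t_j\}$, by an isotopy preserving surface framings. Extending the isotopy over $X_1$, we may assume that the given disks are bounded by $L'$.

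Now remove tubular neighborhoods of the disks from $X_1$ and add them to $X_3$. The first sector becomes $\natural^{k_1}S^1\times B^3$. The third sector gains $2$-handles along $L'$. Since $d'_j\times\{t_j\}$ meets $S_j$ once and misses the other $S_i$, they cancel the new $1$-handles. The pieces $X_2$, $H_\beta$ and $H_\gamma$ do not change, while $H_\alpha$ undergoes surgery along $L'$ and becomes the handlebody with cut system $T'(\alpha\cup\lambda)$.
\end{proof}

In Sections~\ref{sec:knot} and \ref{sec:blow} we describe trisections by links instead of diagrams.

\begin{definition}
A link $L$ is a \emph{core link} of a handlebody $H$ if $H$ is obtained from a tubular neighborhood of $L$ and a ball by attaching $1$-handles. A link $L$ with $|L|$ components in a closed $3$-manifold \emph{has excess $e$} if it is a core link of one side of some Heegaard splitting of genus $|L|+e$.

A \emph{presentation of type $(k_1,k_2,k_3)$} of $X$ is a pair $(Z,L)$, where $Z\cong\natural^{k_1}S^1\times B^3$ and $L\subset\del Z$ is a framed link of excess $k_2$, such that $X$ is the union of $Z$, the $2$-handles along $L$, and a copy of $\natural^{k_3}S^1\times B^3$.
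\end{definition}

Having excess $e$ is a property of the exterior of $L$, since refilling the tubular neighborhood of $L$ does not affect the definition. By Laudenbach and Po\'enaru \cite{lp}, a closed $4$-manifold is determined by the complement of a $1$-handlebody in it, so $(Z,L)$ determines $X$.

\begin{lemma}[{\cite[Lemmas 13 and 14]{gk}; see \cite{msz} for unequal $k_i$}]\label{lem:pres}
A closed $4$-manifold has a $(g;k_1,k_2,k_3)$-trisection if and only if it has a presentation $(Z,L)$ of type $(k_1,k_2,k_3)$ with $|L|=g-k_2$.
\end{lemma}

The next lemma is a standard way of bounding tunnel numbers.

\begin{lemma}\label{lem:tunnel}
Let $L$ be a core link of one side $H$ of a Heegaard splitting of genus $|L|+e$. Let $c_1,\dots,c_m$ be disjoint curves, each lying in a level of a collar $\del H\times[0,1]$ outside $H$. Perform surgery on some of the $c_j$, with framings $\pm1$ relative to their levels, and add the others to $L$. The resulting link has excess $e$ in the surgered manifold.
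\end{lemma}

\begin{proof}
We may assume that the $c_j$ lie in distinct levels $t_1<\dots<t_m$. After the surgeries the collar is still a product with the same level surfaces, so we may assume that there are no surgeries. Join each $c_j$ to $\del H$ by a vertical arc whose projection to $\del H$ misses the projections of the other curves. Let $H_j$ be a regular neighborhood of the union of $H$ with $c_j,\dots,c_m$ and their arcs, and let $H_{m+1}=H$. The vertical annulus below $c_j$, cut along the arc, is a disk in the complement of $H_j$ which meets a meridian of $c_j$ once. Adding a neighborhood of this disk to $H_j$ gives $H_{j+1}$ up to isotopy. So the complement of $H_j$ is that of $H_{j+1}$ with a $1$-handle attached. Hence $\del H_1$ is a Heegaard surface of genus $|L|+m+e$, and $L\cup c_1\cup\dots\cup c_m$ is a core link of $H_1$.
\end{proof}

\section{Trisecting Lefschetz fibrations and pencils}

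Our reference for Lefschetz fibrations and their handle decompositions is \cite{gs}. In this section fibrations may be achiral, unless stated otherwise, so each vanishing cycle $c$ has a sign $\e$ and contributes $D(c)^\e$ to the monodromy.

\begin{definition}\label{def:prim}
A collection of $r$ simple closed curves in a surface with boundary is \emph{primitive} if, for some numbering $c_1,\dots,c_r$, there are disjoint properly embedded arcs $a_1,\dots,a_r$ such that $a_i$ crosses $c_i$ exactly once and misses $c_j$ for all $j>i$. A collection in a closed surface is primitive if its curves can be isotoped to be primitive in the complement of a disk.

\emph{Three successive primitive blocks} in an ordered list of curves are three disjoint, possibly empty, sublists, each of them primitive, such that the terms of each block precede those of the later blocks. The terms of a block need not be consecutive.
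\end{definition}

A nonseparating curve is primitive. So is a \emph{chain} of $2p$ curves in a closed genus $p$ surface or in $\Si_{p,1}$, meaning that consecutive curves cross once and the others are disjoint. Indeed, a neighborhood of the chain is a copy of $\Si_{p,1}$ plumbed from $2p$ annuli, and we take an arc across each annulus.

\begin{lemma}\label{lem:prim}
Suppose that the $r$ vanishing cycles of a Lefschetz fibration $W\to B^2$ with fiber $\Si_{p,b}$, $b\geq1$, form a primitive collection. Then $W\cong\natural^{2p+b-1-r}S^1\times B^3$.
\end{lemma}

\begin{proof}
The arcs $a_i$ are independent in relative homology, so their complement is connected. Thus the balls $a_i\times B^2$ are cocores of $r$ of the $2p+b-1$ $1$-handles of $\Si_{p,b}\times B^2$. The attaching circle of the $2$-handle of $c_j$ meets $\del(a_i\times B^2)$ in $|a_i\cap c_j|$ points. Hence the handle of $c_1$ cancels the first $1$-handle, over which no other $2$-handle runs, and we continue by induction.
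\end{proof}

Given three successive primitive blocks, we use Hurwitz moves to bring all the other vanishing cycles to the beginning of the list. This leaves the blocks unchanged. It replaces each other cycle $c$ by $U^{-1}(c)$, where $U$ is the product of the twists from the blocks that precede $c$. Call the resulting curves $d_1,\dots,d_m$ and their signs $\e_1,\dots,\e_m$. Let $\psi_i$ be the product of the twists in the $i$th block, and set
$$\phi_1=\psi_1\,D(d_m)^{\e_m}\cdots D(d_1)^{\e_1},\qquad \phi_2=\psi_2,\qquad\phi_3=\psi_3,\qquad\phi=\phi_3\phi_2\phi_1.$$
Take the south pole of $S^2$ as base point. Three meridians $e_1,e_2,e_3$, in counterclockwise order there, cut $S^2$ into bigons $\Omega_i$ with sides $e_i$ and $e_{i+1}$ (indices mod $3$). We choose them so that $\Omega_i$ contains the critical values of the $i$th block, and $\Omega_1$ also contains those of the $d_j$.

We first treat a fibration $f:X\to S^2$ with closed fiber $F$ of genus $p$. Fix a disk $\Delta\subset F$. Isotoping the blocks separately, we may assume that all the twists are supported in $F\setminus\Delta$ and that each block is primitive there. For disjoint disks $\Delta_1,\Delta_2,\Delta_3\subset\Delta$, let $P=F\setminus(\Delta_1\cup\Delta_2\cup\Delta_3)$, and let $\Si$ be the double of $P$, which has genus $2p+2$. We orient $\Si$ by its first copy of $P$. A diffeomorphism of $P$ fixing the boundary acts on $\Si$ through this copy, and by the identity on the other.

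Choose $2p+1$ disjoint arcs in $P$, with ends on $\del\Delta_{i-1}\cup\del\Delta_i$, which cut $P\cup\Delta_{i+1}$ into a disk. Their doubles, together with $\del\Delta_{i+1}$, form a cut system $\xi_i$ on $\Si$. By a \emph{push} we mean the end of an isotopy of $F$ which starts at the identity, fixes $\Delta_1\cup\Delta_2$, and returns $\Delta_3$ to itself pointwise.

\begin{lemma}\label{lem:closed}
For suitable disks $\Delta_i$ and a push $\sigma$ which equals $\phi$ in the mapping class group of $F\setminus\Delta_3$, the manifold $X$ has a splitting with diagram
$$\big(\Si,\ \sigma(\xi_1),\ \phi_1(\xi_2),\ \phi_2\phi_1(\xi_3)\big).$$
The sector $X_i$ is diffeomorphic to the Lefschetz fibration over $\Omega_i$ with fiber $F\setminus\Delta_i$ and the vanishing cycles assigned to $\Omega_i$.
\end{lemma}

\begin{proof}
Cut $S^2$ open along $e_1$, and write $e_4$ for the copy of $e_1$ in $\Omega_3$. The fibration over the resulting disk contains a product subbundle with fiber $\Delta$. Over $e_1,\dots,e_4$ we choose trivializations which extend this product structure, agree at the south pole, and give transport maps $\tau_i$ to the fiber over the north pole with $\tau_{i+1}^{-1}\tau_i=\phi_i$. We identify that fiber with $F$ by $\tau_1$. To recover $X$, one glues the fibers over $e_4$ to those over $e_1$ by an isotopy $h_t$ from $h_0=\mathrm{id}$ to $h_1=\phi^{-1}$. We may assume that $h_t=\mathrm{id}$ for small $t$.

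Pick an interior point $x_3$ of $\Delta$, and two more, $x_1$ and $x_2$, off the path $h_t(x_3)$. Let $\Delta_i$ be a disk about $x_i$, so small that $h_t(\Delta_3)$ always misses $\Delta_1\cup\Delta_2$. By isotopy extension there is an isotopy $h'_t$ which is the identity for small $t$, fixes $\Delta_1\cup\Delta_2$, and agrees with $h_t$ on $\Delta_3$. Then $\sigma=(h'_1)^{-1}$ is a push, and $(h'_t)^{-1}h_t$ is an isotopy from the identity to $\sigma\phi^{-1}$ fixing $\Delta_3$.

Let $N_i=\Delta_i\times\Omega_i$ and $W_i=f^{-1}(\Omega_i)\setminus N_i$. The $4$-balls $N_i$ are disjoint. Change the trivialization over $e_1$ by $h'_t$. Then, for each $i$, both $N_{i-1}$ and $N_i$ are products in the trivialization over $e_i$. Set
$$X_i=W_i\cup N_{i+1}.$$
Here $N_{i+1}$ is attached along the $3$-ball $\Delta_{i+1}\times e_{i+1}$, so $X_i\cong W_i$. Moreover,
$$X_{i-1}\cap X_i=\big((F\setminus(\Delta_{i-1}\cup\Delta_i))\times e_i\big)\ \cup\ (\del\Delta_i\times\Omega_i)\ \cup\ (\Delta_{i+1}\times e_{i-1}).$$
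The first piece is a handlebody of genus $2p+1$. The second is a collar attached to it along the annulus $\del\Delta_i\times e_i$. The third is a $1$-handle with one foot over each pole. So $X_{i-1}\cap X_i$ is a handlebody of genus $2p+2$. Its boundary consists of the copies of $P$ over the poles and the three annuli $\del\Delta_j\times e_{j+1}$. This surface does not depend on $i$, and we identify it with $\Si$, with the first copy of $P$ over the south pole.

The cocore of the $1$-handle has boundary $\del\Delta_{i+1}$. We complete it to a system of meridian disks by the disks $a\times e_i$, extended across the collar, where $a$ runs through a system of arcs as in the definition of $\xi_i$. For $i=1,2,3$, the product disk which meets the northern fiber in $a$ meets the southern fiber in $\sigma(a)$, $\phi_1(a)$, $\phi_2\phi_1(a)$, respectively. This gives the diagram.
\end{proof}

\begin{remark}\label{rem:push}
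If $p\geq2$, one may use any push $\sigma$ which equals $\phi$ in the mapping class group of $F\setminus\Delta_3$, so the diagram can be drawn from the vanishing cycles alone. Indeed, such a push comes from an isotopy $h_t$ as above, and all isotopies from the identity to $\phi^{-1}$ are homotopic, because the identity component of the diffeomorphism group of $F$ is contractible \cite{ee}. For any $p$, if $\Delta$ is the normal disk of a section of square $-s$, then $h_t$ can be taken to rotate $\Delta$ about $x_3$, and $\sigma=D(\del\Delta_3)^s$.
\end{remark}

Next suppose that $f$ has $b\geq1$ disjoint sections of square $-1$, and let $\widetilde X$ be the result of blowing them down. Now let $P=\Si_{p,b}$ be the fiber of the complement of the sections. The vanishing cycles lie in $P$, and the product of their twists is $D(\delta_1)\cdots D(\delta_b)$, where the $\delta_i$ are the boundary parallel curves. Insert $\delta_1,\dots,\delta_b$ anywhere in the list, with sign $-1$. This gives a factorization of the identity of length $n+b$. In this case we choose the blocks, and define $d_j$ and $\phi_i$, using this longer list in $P$. Let $\Si$ be the double of $P$, of genus $2p+b-1$, and let $\xi$ be the double of a system of arcs cutting $P$ into a disk.

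\begin{lemma}\label{lem:pencil}
The manifold $\widetilde X$ has a splitting with diagram $\big(\Si,\xi,\phi_1(\xi),\phi_2\phi_1(\xi)\big)$. The sector $X_i$ is diffeomorphic to the Lefschetz fibration over $\Omega_i$ with fiber $P$ and the vanishing cycles assigned to $\Omega_i$.
\end{lemma}

\begin{proof}
Remove from $\widetilde X$ a neighborhood $P\times B^2$ of a regular fiber. What remains is a Lefschetz fibration over the disk, together with a $4$-ball at each base point. These balls are $2$-handles attached along the binding components with framing $+1$ relative to the page (compare \cite[Remark 3.3]{co}). Thus $\widetilde X$ is the union of a $1$-handlebody and the Lefschetz fibration $W\to B^2$ defined by the longer list.

As $W$ has trivial monodromy, it extends to a fibration $E\to S^2$ with fiber $P$ and boundary $\del P\times S^2$. The closed manifold $E\cup(\del P\times B^3)$ is also the union of $W$ and a $1$-handlebody, so it is diffeomorphic to $\widetilde X$ by \cite{lp}. Cut $B^3$ along the three half-disks spanned by its axis and the $e_i$. Let $X_i$ be the part of $E$ over $\Omega_i$, together with the product of $\del P$ and the adjacent wedge. Then $X_{i-1}\cap X_i$ is $P\times e_i$ with collars attached, and the triple intersection is the double of $P$. The meridian disks are found as in Lemma~\ref{lem:closed}.
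\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ admit a genus $p$, possibly achiral, Lefschetz fibration over $S^2$ with $n$ singular fibers. Suppose that its vanishing cycles contain three successive primitive blocks, of sizes $r_1,r_2,r_3\geq0$, and let $r=r_1+r_2+r_3$. Then $X$ has a $(2p+n+2-r;\,2p-r_1,\,2p-r_2,\,2p-r_3)$-trisection with diagram
\begin{equation}\label{eq:diagram}
\big(\Si',\ T'(\sigma(\xi_1)\cup\lambda),\ \phi_1(\xi_2)\cup\mu,\ \phi_2\phi_1(\xi_3)\cup\lambda\big).
\end{equation}
If there are $b\geq1$ disjoint sections of square $-1$ and the blocks are taken in the fiber of their complement, then the blow-down $\widetilde X$ has a trisection with $g=2p+2b+n-1-r$ and $k_i=2p+b-1-r_i$, whose diagram is
$$\big(\Si',\ T'(\xi\cup\lambda),\ \phi_1(\xi)\cup\mu,\ \phi_2\phi_1(\xi)\cup\lambda\big).$$
In both cases $\Si'$, $T'$, $\mu$ and $\lambda$ are given by Definition~\ref{def:prime}, applied to the curves $d_j$ in the first copy of $P$.
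\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:move} to the splitting of Lemma~\ref{lem:closed} or Lemma~\ref{lem:pencil}. By Lemma~\ref{lem:prim}, the sectors $X_2$ and $X_3$ are $1$-handlebodies with the stated $k_2$ and $k_3$.

The vanishing paths of $d_1,\dots,d_m$ are the first ones after $e_1$. Slide their initial points from the south pole a short way up $e_1$, to heights $t_1>\dots>t_m$, so that the paths become disjoint. Their Lefschetz thimbles are disjoint disks in $X_1$, bounded by the curves $d_j\times\{t_j\}$ in a collar of $\Si$ in $H_\alpha$. A thimble ending on the boundary of a Lefschetz fibration is the cocore of the corresponding $2$-handle. So the exterior of the thimbles in $X_1$ is the Lefschetz fibration of the first block, which is a $1$-handlebody with the stated $k_1$ by Lemma~\ref{lem:prim}.

Surgery on $d_j\times\{t_j\}$ with the framing of its thimble changes the preimage of $e_1$ into the preimage of the path obtained by pushing $e_1$ across the $j$th critical value. This regluing applies $D(d_j)^{\e_j}$ to the southern ends of the product disks. So the thimble induces the $\e_j$-twisting framing, and Proposition~\ref{prop:move} applies. The genus is $(2p+2)+(n-r)$ for $X$, and $(2p+b-1)+(n+b-r)$ for $\widetilde X$.
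\end{proof}

\begin{corollary}\label{cor:always}
Let $X$ admit a genus $p$ Lefschetz fibration over $S^2$ with $n$ singular fibers, all of them positive, and with at least one homotopically essential vanishing cycle. Then $X$ has a $(2p+n-1,2p-1)$-trisection. The blow-down of a section of square $-1$ has a $(2p+n-2,2p-1)$-trisection.
\end{corollary}

\begin{proof}
It suffices to find three nonseparating terms in the list of vanishing cycles. There is at least one, since the monodromy group of such a fibration is not contained in the Torelli group \cite{sm}. The product of the twists acts trivially on $H_1(F)$, so there cannot be exactly one. If there were exactly two, with classes $a$ and $a'$, then we would have $\langle x,a\rangle a=-\langle x,a'\rangle a'$ for all $x\in H_1(F)$. Pairing with $x$ gives $\langle x,a\rangle^2=-\langle x,a'\rangle^2$, and so $a=0$, a contradiction.
\end{proof}

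\begin{remark}
For $b\geq2$, both $\{\delta_1,\dots,\delta_{b-1}\}$ and $\{\delta_b\}$ are primitive. Hence every Lefschetz pencil with $b\geq2$ base points gives a trisection of genus $2p+b+n-1$, which is $b$ less than in \cite{gay}.
\end{remark}

\section{Trisections of minimal genus}

\subsection{The Horikawa surface $H'(1)$ and fiber sums}

Theorem~\ref{thm:main} and \eqref{eq:ct} have the following consequence.

\begin{corollary}\label{cor:chain}
If three successive blocks each consist of the curves of a chain of length $2p$, in any order, then \eqref{eq:diagram} is an $(n+2-4p,0)$-trisection diagram, and $g(X)=n+2-4p$.
\end{corollary}

For the elliptic surface $E(n)$ this recovers the value $12n-2$ of \cite{lm}; diagrams of that genus were drawn by Isoshima \cite{iso}. For any $p\geq1$, the hyperelliptic relation
$$\big(D(c_1)\cdots D(c_{2p})D(c_{2p+1})^2D(c_{2p})\cdots D(c_1)\big)^2=1$$
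contains four successive chains. So Corollary~\ref{cor:chain} applies to every fiber sum, twisted or not, of this fibration with an arbitrary achiral genus $p$ Lefschetz fibration over $S^2$.

Now let $c_1,\dots,c_4$ be a chain in $\Si_{2,1}$ and $w=D(c_1)D(c_2)D(c_3)D(c_4)$. The relation $w^{10}=D(\delta)$ describes a Lefschetz fibration on $H'(1)$ with a section of square $-1$ (see \cite[Section 4.2]{co}). Take the last three copies of $w$ as blocks. Then $d_1,\dots,d_{28}$ is the list $c_4,c_3,c_2,c_1$ repeated seven times, and by Remark~\ref{rem:push},
$$\big(\Si',\ T'(D(\del\Delta_3)(\xi_1)\cup\lambda),\ w^8(\xi_2)\cup\mu,\ w^9(\xi_3)\cup\lambda\big)$$
is a $(34,0)$-trisection diagram of $H'(1)$. The same blocks give a $(33,0)$-trisection diagram of the minimal surface of general type obtained by blowing down the section.

\subsection{The knot surgery manifolds $E(n)_K$}\label{sec:knot}

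Let $M_K$ be the $0$-surgery on a knot $K\subset S^3$. The manifold $E(n)_K$ of Fintushel and Stern \cite{fs} is the fiber sum of $E(n)$ and $S^1\times M_K$, along a regular fiber and the product of $S^1$ with a meridian of $K$. We will use the vanishing cycles of $E(n)$ to cancel the $1$-handles, to cancel the $3$-handles, and to remove the excess. This requires a special Heegaard diagram.

\begin{lemma}\label{lem:twist}
For every twist knot $K$, there are a genus two Heegaard diagram $(\Si_2;x_1,x_2;y_1,y_2)$ of $M_K$ and curves $\ell,u,v\subset\Si_2$ such that:
\begin{enumerate}[i)]
\item $\ell$ is isotopic in $M_K$ to a meridian of $K$, and crosses each of $x_2$ and $y_2$ once;
\item $v$ crosses $x_1$ once and misses $x_2$, while $u$ crosses $y_1$ once and misses $y_2$;
\item each of $\{\ell,x_1,u\}$ and $\{\ell,y_1,v\}$ is a triple of disjoint curves cutting $\Si_2$ into two pairs of pants, each bounded by the whole triple.
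\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v$ be curves crossing once in $Q=\Si_{1,1}$. Let $\rho_u,\rho_v$ be disjoint arcs such that $\rho_u$ crosses $u$ once and misses $v$, and $\rho_v$ crosses $v$ once and misses $u$. For $k\in\mathbb Z$ let $h=D(\delta)^kD(v)D(u)$, chosen so that $h(v)=u$. Let $\Si_2=Q\cup Q'$ be the double of $Q$, with primes denoting copies in $Q'$, and put
\begin{gather*}
\ell=u',\qquad x_1=\rho_v\cup\rho_v',\qquad x_2=\rho_u\cup\rho_u',\\
y_1=\rho_u\cup h(\rho_u)',\qquad y_2=\rho_v\cup h(\rho_v)'.
\end{gather*}
The intersection numbers in i) and ii) are immediate. Since $Q$ cut along $\rho_v$ is an annulus with core $u$, the first triple satisfies iii). The second is the image of $\{v',\rho_u\cup\rho_u',v\}$ under $\mathrm{id}\cup h$, so it does too.

Up to orientation, the diagram describes the open book $M$ with page $Q$ and monodromy $h$. Recall that the open book with trivial monodromy is the $0$-surgery on two components $L_u,L_v$ of the Borromean rings. The third component is the binding, and copies of $u$ and $v$ on two different pages are meridians of $L_u$ and $L_v$, with page framing $0$. We get $M$ by $(-1)$-surgeries on these two meridians and $(-1/k)$-surgery on the binding.

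The curve $\ell$ is parallel through pages to the surgery curve $u$. So that surgery can be omitted without changing the exterior of $\ell$ or its page slope. Then $\ell$ is a meridian of the $0$-framed curve $L_u$. Its exterior is therefore that of $L_u$, and its page slope is the meridian of $L_u$. After blowing down $v$, the other two Borromean components have coefficients $+1$ and $-1/k$. These two surgeries turn $L_u$ into a twist knot $K\subset S^3$, and every twist knot arises in this way up to mirror image. Mirroring does not affect the statement.

Thus $M$ is an integral surgery on $K$, and $\ell$ is the core of the surgery solid torus. Replacing $y_2$ by its image under a power of $D(\ell)$ changes the surgery coefficient by any prescribed integer and preserves the intersection numbers in i) and ii). So we can arrange that $M=M_K$. The core $\ell$ is isotopic to a meridian of $K$.
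\end{proof}

\begin{theorem}\label{thm:knot}
For every twist knot $K$ and every $n\geq1$, the knot surgery manifold $E(n)_K$ has a $(12n-2,0)$-trisection. In particular, the Dolgachev surface $E(1)_{2,3}$ and infinitely many other exotic copies of $\cp\#9\cpb$ have trisection genus $10$, and infinitely many exotic $K3$ surfaces have trisection genus $22$.
\end{theorem}

\begin{proof}
We construct a presentation of type $(0,0,0)$. Use Lemma~\ref{lem:twist} to write $M_K=H_-\cup(\Si_2\times I)\cup H_+$, where the $x_i$ bound disks in $H_-$ and the $y_i$ bound disks in $H_+$. Let $C=\mathbb R/10\mathbb Z$ be the circle factor, and let $Y=C\times\Si_2$. For a curve $c\subset\Si_2$, we call $c^\theta=\{\theta\}\times c$ a \emph{horizontal} curve at level $\theta$, and we measure its framings against $\{\theta\}\times\Si_2$. The curves $C\times\{z\}$ are \emph{vertical}.

Let $A=S^1\times[0,12n+1]$ be a neighborhood of $\ell$ which misses $x_1,y_1,u,v$ and meets each of $x_2,y_2$ in a segment $\{\mathrm{pt}\}\times[0,12n+1]$. Let $\ell_s=S^1\times\{s\}$, and let $z_s\in\ell_s$ be the points of a third such segment, disjoint from $x_2\cup y_2$.

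\emph{Step 1: a handle decomposition.} Let $a,b$ be curves crossing once on a torus. The element $(D(a)^2D(b))^2=(D(a)D(b))^3$ is central of order two, so $D(a)^4(D(b)D(a)^2D(b))^2=1$, and the same holds for the reversed word. Hence $E(n)$ has an elliptic Lefschetz fibration with vanishing cycles
$$a,a,a,a,b,a,a,b,b,a,a,b,$$
followed by $6(n-1)$ copies of $a,b$. If the $j$th term is $b$, let $\kappa_j=C\times\{z_j\}$. If it is $a$, let $\kappa_j=\ell_j^1$, with the one exception $\kappa_2=\ell_2^{-3}$.

The fiber sum replaces the trivial torus bundle $C\times A\times I$ over a square by the Lefschetz fibration with these vanishing cycles. In other words, we attach $2$-handles to the top of $Y\times I$ along the $\kappa_j$, with framing $-1$ relative to the tori $C\times\ell_j$. For horizontal $\kappa_j$ this is also $-1$ relative to the horizontal surface. The new top boundary $Y^+$ is identified with $\del(C\times H_+)$ by a diffeomorphism which is the identity outside $C\times A$. The product of the twists is trivial in the mapping class group of the torus with one marked point. So we may assume that this diffeomorphism is also the identity on $y_2^5$.

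Let $Z_-$ be $C\times H_-$ with thin neighborhoods of the meridian disks bounded by $x_1^0,x_2^0$ removed. The products of $C$ with the two meridian disks of $H_-$ meet $Z_-$ in $3$-balls, and so does $\{0\}\times H_-$. These three disjoint balls cut $Z_-$ into a $4$-ball. Hence $Z_-\cong\natural^3S^1\times B^3$, with the following property.
\begin{itemize}
\item[$(*)$] A horizontal curve $c^\theta$ away from level $0$ meets the three belt spheres in $|c\cap x_1|$, $|c\cap x_2|$ and $0$ points. A vertical curve $C\times\{z_s\}$ meets them in $0$, $0$ and $1$ points.
\end{itemize}
Define $Z_+\subset C\times H_+$ in the same way using $y_1^5,y_2^5$. It has the analogous property.

Thus $E(n)_K$ consists of $Z_-$, $12n+4$ $2$-handles, and $Z_+$. The $2$-handles are recorded by a link in $Y$, made up of the belt circles $x_1^0,x_2^0$ and the attaching circles $\kappa_j$ and $y_1^5,y_2^5$. The curves $x_1^0$ and $y_1^5$ have framing $0$. The attaching link in $\del Z_-$ has the same exterior as this link.

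\emph{Step 2: the $3$-handles.} Turn the decomposition upside down. The handles dual to $\kappa_1$, $\kappa_2$ and $\kappa_{12n}$ are attached in $Y^+$ along parallel copies of these curves. We push them to the boundary of $C\times A$, where they become $\ell_0^1$, $\ell_0^{-3}$ and $C\times\{z_{12n+1}\}$. The first two have framing $+1$.

Let $\Pi\subset\Si_2$ be the pair of pants bounded by $\ell_2$, $x_1$ and $u$ which contains $\ell_0$. It contains no $z_j$ with $j\geq5$. Using $\{-3\}\times\Pi$ and the annulus $[-3,0]\times x_1$, slide the dual of $\kappa_2$ over the handle attached along $x_1^0$. Its attaching circle becomes $u^{-3}$, with framing $+1$. By Lemma~\ref{lem:twist} and the analogue of $(*)$, the handles along $u^{-3}$, $\ell_0^1$ and $C\times\{z_{12n+1}\}$ cancel the $1$-handles of $Z_+$. Their union with $Z_+$ is a $4$-ball.

The duals of the $\kappa_j$ with $j\neq2$ still undo the surgeries along those curves. So after the slide, $Y$ is replaced by the manifold $Y^*$ obtained from it by $(-1)$-surgery on $\kappa_2$ and $(+1)$-surgery on $u^{-3}$. The remaining handles are recorded in $Y^*$ by $x_1^0,x_2^0,y_1^5,y_2^5$ and $\kappa_3,\dots,\kappa_{12n-1}$, as before. The slide is supported near $\{-3\}\times\Pi$, the annulus, and the handle of $x_1^0$. Therefore $(*)$ still holds for horizontal curves at levels between $1$ and $5$, and for the vertical curves $C\times\{z_j\}$ with $j\geq5$.

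\emph{Step 3: the $1$-handles.} Raise $\kappa_3$ within its torus to just below level $5$. There, slide it over $y_1^5$, using the pair of pants bounded by $\ell_3$, $y_1$ and $v$ which contains $\ell_0$. No other curve meets this horizontal pair of pants. The result is a horizontal copy of $v$ with framing $-1$, which we lower to $v^1$. In the same way we turn $\kappa_4$ into $v^3$.

By $(*)$ and Lemma~\ref{lem:twist}, the handles along $v^3$, $\kappa_7$ and $\kappa_8$ cancel the $1$-handles of $Z_-$. Let $Z\cong B^4$ be their union with $Z_-$. Then $E(n)_K$ is the union of $Z$, the $2$-handles along a link $L\subset\del Z$ with $12n-2$ components, and a $4$-ball. To obtain the exterior of $L$, one performs the surgeries
\begin{equation}\label{eq:surg}
\kappa_2,\quad u^{-3},\quad v^3,\quad\kappa_7,\quad\kappa_8
\end{equation}
in $Y$, and removes a neighborhood of $L_0\cup L_1$, where
$$L_0=x_1^0\cup x_2^0\cup v^1\cup\kappa_5\cup\kappa_6,\qquad L_1=y_1^5\cup y_2^5\cup\kappa_9\cup\dots\cup\kappa_{12n-1}.$$

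\emph{Step 4: the excess.} The graphs $x_1\cup v$ and $x_2\cup\ell_6$ are disjoint, and their complement in $\Si_2$ is an annulus. Let $\eta$ be an arc across this annulus from $x_1$ to $x_2$, missing $A$, and let $\zeta$ be the segment from $z_5$ to $z_6$. The complement of
$$\Gamma=x_1\cup v\cup x_2\cup\ell_6\cup\eta\cup\zeta$$
is a disk. Let $G\subset Y$ be the union of $L_0$ and the four arcs
$$[0,1]\times(x_1\cap v),\qquad[0,1]\times(x_2\cap\ell_6),\qquad\{0\}\times\eta,\qquad\{1\}\times\zeta.$$
These arcs join the five circles in the pattern of a tree. So a thin regular neighborhood $H$ of $G$ is a genus five handlebody with core link $L_0$.

Let $R\subset A$ be a thin disk around the segment from $z_5$ to $z_{12n-1}$, and let $R'\subset\Si_2$ be a small disk missing $A$, $\eta$ and all our curves. For $2\leq\theta\leq7$, put
$$H(\theta)=\big([-2,\theta]\times(\Si_2\setminus R')\big)\cup(C\times R).$$
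This collapses onto $([-2,\theta]\times\Gamma)\cup\kappa_5$ and then onto $G$, so it is a regular neighborhood of $G$. Its complement is $([\theta,8]\times(\Si_2\setminus R))\cup(C\times R')$, which is a handlebody. Hence $\del H$ is a Heegaard surface of $Y$.

We claim that every curve in $L_1$ or in \eqref{eq:surg} lies in a level of a collar outside $H$. For $6\leq s\leq12n-1$, let $G_s$ be the union of $G$ with the graphs $\ell_t^1\cup(C\times\{z_t\})$ for $5\leq t\leq s$. This complex collapses onto $G$ and lies in the interior of $H(2)$. For $j=7,\dots,12n-1$ we can therefore choose nested regular neighborhoods of the complexes $G_{j-1/2}$, between $H$ and $H(2)$, such that the boundary of the $j$th one contains $\kappa_j$ and coincides with $C\times\ell_j$ near it. Next, $v^3$ lies on $\del H(3)$, the curves $y_i^5$ lie on $\del H(5)$, and $\kappa_2$ and $u^{-3}$ lie on $\del H(7)$. Each lies in the horizontal part of the boundary. The $H(\theta)$ become strictly nested if we enlarge $R$ and shrink $R'$ slightly as $\theta$ grows. The region between nested regular neighborhoods of $G$ is a product, which proves the claim.

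The surgeries \eqref{eq:surg} have framings $\pm1$ relative to these level surfaces. By Lemma~\ref{lem:tunnel}, the link $L_0\cup L_1$ has excess $0$ in the surgered manifold, and hence so does $L$ in $\del Z$. Lemma~\ref{lem:pres} now gives a $(12n-2,0)$-trisection, whose genus is minimal by \eqref{eq:ct}.

For the last assertion, let $K_k$ be the twist knot with Alexander polynomial $kt-(2k-1)+kt^{-1}$, where $k\geq1$. For $n=1$ and for $n=2$, the manifolds $E(n)_{K_k}$ are homeomorphic to $E(n)$, and their Seiberg--Witten invariants distinguish them from each other and from $E(n)$ \cite{fs, fs6}. The knot $K_1$ is the trefoil, and $E(1)_{K_1}\cong E(1)_{2,3}$ (see \cite{a1}).
\end{proof}

\section{Trisection genus after blowing up}\label{sec:blow}

Changing crossings by blowing up is a classical device in Kirby calculus. We show that it can be done without increasing the excess of the attaching link.

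Let $(Z,L)$ be a presentation of $X$, and let $O\subset\del Z\setminus L$ be a circle bounding a disk in $\del Z$. To \emph{blow up along $O$} is to give the framed link $L$ a full left twist along the disk and to add $O$ with framing $-1$. The result describes $X\#\cpb$ \cite[Section 5.1]{gs}. The new link has the same exterior as $L\cup O$, and the components of $L$ keep their homotopy classes.

\begin{lemma}\label{lem:add}
Let $L$ be a link of excess $e$ in a closed $3$-manifold, and let $c$ be a knot in its complement. Then there is a link $U$, disjoint from $c$ and bounding disjoint disks in the complement of $L$, such that $L\cup U\cup c$ has excess $e$.
\end{lemma}

\begin{proof}
Let $L$ be a core link of $H$ in a Heegaard splitting of genus $|L|+e$, and choose a spine of $H$ containing $L$. By an ambient isotopy fixing $L$, we move $c$ off the spines of both handlebodies, and then onto $\del H$, except for a small overpass at each crossing of its projection. At each crossing, add to $H$ a small unknotted $1$-handle to carry the overpass. This stabilizes the Heegaard splitting, and $c$ lies on the new surface. The core of each new handle closes up in $H$ to an unknot, contained in a small ball missing $L$. Let $U$ consist of these unknots. Then $L\cup U$ is a core link of the new handlebody, whose genus is $|L\cup U|+e$. Now apply Lemma~\ref{lem:tunnel}.
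\end{proof}

\begin{lemma}\label{lem:reduce}
Let $(Z,L)$ be a presentation of $X$ of type $(k_1,k_2,k_3)$. Suppose that $x$ belongs to a free basis of $\pi_1(Z)$ and is trivial in $\pi_1(X)$. Then, for some $m$, the manifold $X\#m\cpb$ has a presentation $(Z^*,L^*)$ of type $(k_1-1,k_2,k_3)$. Moreover, $\pi_1(Z^*)=\pi_1(Z)/\langle\!\langle x\rangle\!\rangle$, with the induced map to $\pi_1(X)$.
\end{lemma}

\begin{proof}
Nielsen moves are realized by sliding $1$-handles, so we may assume that $x$ is the generator given by a $1$-handle of $Z$. Let $S$ be its belt sphere. We modify the presentation in three steps, writing $L$ for the current link. None of them changes the number $k_3$, and the first two preserve the normal closure of $L$ in $\pi_1(Z)$.

\emph{Step 1: a component homotopic to $x$.} The element $x$ is a product of conjugates of components of $L$ and their inverses. Take a corresponding collection of disjoint push-offs of these components along their framings. Join them by bands in the exterior of $L$, in the pattern of a tree, to form a knot $c$ freely homotopic to $x$. After surgery on $L$ the push-offs bound disjoint meridian disks, so $c$ bounds a disk. Give $c$ the framing which is $-1$ relative to this disk. Then $L\cup c$ describes a blow-up of $X$. Take $U$ from Lemma~\ref{lem:add}, and blow up along all its components. The new link has the exterior of $L\cup U\cup c$, so it has excess $k_2$. It has a component $J$ homotopic to $x$.

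\emph{Step 2: a component meeting $S$ once.} A finite sequence of isotopies and crossing changes takes $J$ to a knot meeting $S$ once transversely. Each crossing change is achieved by a full \emph{left} twist along a small disk meeting $J$ twice. Indeed, the two strands at a crossing can be encircled in two ways, and these require twists of opposite handedness. Let $O$ be the boundary of this disk, and apply Lemma~\ref{lem:add} to $L$ and $O$. First add the components of $U$ to $L$ with framing $-1$. As $U$ is an unlink split from $L$, these are blow-ups. Then blow up along $O$. This performs the crossing change on $J$, and the new link has the exterior of $L\cup U\cup O$, so it has excess $k_2$. Repeating this, we arrange that $J$ meets $S$ once.

\emph{Step 3: cancellation.} Let $L$ be a core link of $H$ in a Heegaard splitting of genus $|L|+k_2$. Let $c$ be the push-off of $J$ along its framing. We may place $c$ on $\del H$, in the boundary of the tubular neighborhood of $J$. Give it framing $-1$ relative to $\del H$. After surgery on $L$, the curve $c$ bounds a meridian disk and has framing $-1$ relative to it. So adding $c$ is one more blow-up. Since $c$ is isotopic to $J$, its $2$-handle cancels the $1$-handle of $x$. Let $Z^*\cong\natural^{k_1-1}S^1\times B^3$ be the union of $Z$ and this $2$-handle, and let $L^*$ be $L$, viewed in $\del Z^*$. By Lemma~\ref{lem:tunnel}, it has excess $k_2$.
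\end{proof}

\begin{theorem}\label{thm:stable}
For every closed $4$-manifold $X$ and all sufficiently large $m$,
$$g(X\#m\cpb)=\chi(X)+m-2+3\rk\pi_1(X).$$
\end{theorem}

\begin{proof}
Let $q=\rk\pi_1(X)$, and start with any $(g;k_1,k_2,k_3)$-trisection of $X$. Stabilize its first sector $q$ times. By Lemma~\ref{lem:pres} we get a presentation $(Z,L)$ of type $(k_1+q,k_2,k_3)$, where $Z$ is the first sector. The group $\pi_1(Z)$ has a basis $x_1,\dots,x_{k_1},y_1,\dots,y_q$ such that the $x_i$ generate $\pi_1(X)$ and the $y_j$ are trivial in it. Multiply each $y_j$ by a word in the $x_i$, so that the new elements $y_j'$ generate $\pi_1(X)$. Then multiply each $x_i$ by a word in the $y'_j$, so that the new elements $x_i'$ are trivial in $\pi_1(X)$. The $x'_i$ and $y'_j$ again form a basis.

Apply Lemma~\ref{lem:reduce} to $x'_1,\dots,x'_{k_1}$ in turn. By Lemma~\ref{lem:pres}, some blow-up of $X$ has a trisection whose sectors have ranks $(q,k_2,k_3)$. Permute the sectors cyclically and repeat the argument twice. This gives a trisection of a blow-up with ranks $(q,q,q)$, which is efficient. Its connected sums with the $(1,0)$-trisection of $\cpb$ are efficient as well.
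\end{proof}

The proof gives no bound on the number of blow-ups in terms of $\chi(X)$ and $\pi_1(X)$, and it does not decide whether $X$ itself has an efficient trisection. No such bound is needed for the following application. If $(X,\omega)$ is a closed symplectic $4$-manifold with $[\omega]$ integral, then for every large $d$ it has a Lefschetz pencil whose fiber is Poincar\'e dual to $d[\omega]$ \cite{don}.

\begin{corollary}\label{cor:don}
Let $X_d\to S^2$ be the Lefschetz fibration obtained by blowing up the base points of such a pencil. Let $p$ be its genus and $n$ its number of singular fibers. Then, for all sufficiently large $d$,
$$g(X_d)=n+2-4p+3\rk\pi_1(X).$$
\end{corollary}

\begin{proof}
The pencil has $d^2[\omega]^2$ base points, and this number tends to infinity with $d$. Since $\chi(X_d)=4-4p+n$, the result follows from Theorem~\ref{thm:stable}.
\end{proof}

\end{document}
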